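# Aperiodic Stencil Computations in Optimal Span and Nearly Optimal Work

Claude

*Autonomous unpublished manuscript*

## Abstract

Ahmad, Chowdhury, Das, Ganapathi, Gregory, and Zhu showed how to advance a linear stencil by $T$ timesteps on a grid of $N$ cells, $b$ of which obey arbitrary boundary conditions. Their algorithm takes $O(bT\log(bT)\log T+N\log N)$ work and $O(T\log b+\log N\log\log N)$ span. We improve both bounds.

On a hypercubic grid, let $m$ be the smaller of $T$ and the side length. Our algorithm is exact and has span $O(T+\log N)$, which is optimal. For scalar nearest-neighbor stencils in any fixed dimension, its work is $O(bT\log^{1+o(1)}m+N\log m)$. For all other linear stencils, the first term is $O(bT\log^2m/\log\log m)$. We also prove that black-box boundary conditions force $\Omega(bT\log m)$ arithmetic operations whenever $T\ge N^{\Omega(1)}$, so the remaining logarithm cannot be removed.

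For Dirichlet, Neumann, and Robin conditions we lower the span by a polynomial factor, to $(T/\sqrt m)\log^{O(1)}N$, with no increase in work.

## 1 Introduction

A ***stencil computation*** repeatedly replaces each value in a grid by a fixed function of the values around it. It is the basic operation of explicit finite difference simulation. If the stencil is linear and the grid is periodic, fast Fourier transforms (FFTs) skip all intermediate timesteps. Aperiodic boundary conditions prevent this, because the boundary must be consulted at every step. This paper asks how much that consultation has to cost.

**Problem Specification.** The grid is $\Omega=\prod_{i=1}^d\{0,\dots,\ell_i-1\}$. It has $N$ cells, each holding a vector in $\mathbb C^q$. Distances are measured in the maximum norm. A ***linear stencil*** of radius $\sigma$ is an operator
$$(Su)(x)=\sum_{|\alpha|\le\sigma}S_\alpha\,u(x-\alpha),\qquad S_\alpha\in\mathbb C^{q\times q}.$$
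The parameters $d,q,\sigma$ are constants. Let $\Gamma$ be the set of cells of $\Omega$ within distance $\sigma$ of its complement, and let $b=|\Gamma|$. Given $a_0$, we must find $a_T$, where
$$a_{t+1}(x)=\begin{cases}(Sa_t)(x)&x\in\Omega\setminus\Gamma,\\ \varphi_{t,x}(a_t)&x\in\Gamma.\end{cases}$$
Each ***boundary rule*** $\varphi_{t,x}$ is an arbitrary function of the values within distance $\sigma$ of $x$, and can be called at unit cost.

Put $\ell=\min_i\ell_i$, so that $b=\Theta(N/\ell)$. From now on, $m$ is $\min(T,\ell)$ rounded down to a power of two. Logarithms are binary, and inside asymptotic bounds they are taken to be at least 1.

**Existing Algorithms.** Looping, tiled, and trapezoidal codes visit all $NT$ spacetime cells. The algorithm StencilFFT-A of Ahmad et al. [1, 2] avoids most of them. It halves the time interval recursively and uses FFTs wherever the boundary has no influence. Every level of its recursion transforms the neighborhood of the whole boundary, which gives two logarithmic factors in the work. Every timestep forks across the whole boundary, which gives the term $T\log b$ in the span.

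**Our Algorithms.** We represent the boundary conditions by sources placed on $\Gamma$, and solve for these sources.

**1. [*Arbitrary Boundary Rules.*]** Parallel faces of the grid interact through a convolution, whose transforms can be shared among many levels of recursion. Perpendicular faces do not. However, over a short time they interact only near their common edge, so their cost forms a geometric series. Our algorithm StencilFFT-S combines these two facts. It works in overlapping windows that shrink so quickly that forking costs $O(1)$ span per timestep.

**2. [*Uniform Affine Boundary Rules.*]** For the standard linear boundary conditions, StencilFFT-L finds the sources of about $\sqrt m$ timesteps at once. Edges and corners need dense matrices, but they are rare enough that the work does not grow.

**Performance Metrics.** Following [1], we count exact complex arithmetic operations, with roots of unity available. ***Work*** and ***span*** are measured in the binary-forking model [7], where starting $n$ threads takes $\Theta(\log n)$ span.

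| Algorithm | Work | Span | Result |
|---|---|---|---|
| Nested loop | $\Theta(NT)$ | $\Theta(T\log N)$ | |
| StencilFFT-A | $O(bT\log(bT)\log T+N\log N)$ | $O(T\log b+\log N\log\log N)$ | [1] |
| StencilFFT-S, narrow stencils | $O(bT\log^{1+o(1)}m+N\log m)$ | $O(T+\log N)$ | Th. 5.2 |
| StencilFFT-S, all stencils | $O(bT\frac{\log^2m}{\log\log m}+N\log m)$ | $O(T+\log N)$ | Th. 5.2 |
| StencilFFT-L, uniform affine rules | as for StencilFFT-S | $\frac{T}{\sqrt m}\log^{O(1)}N$ | Th. 6.1 |
| Lower bound, black-box rules | $\Omega(bT\log m)$ | $\Omega(T+\log N)$ | Th. 7.1 |

*Table 1. Bounds on hypercubic grids. Narrow stencils and uniform affine rules are defined in Section 3. The work lower bound assumes $d=1$ or $T\ge N^{\Omega(1)}$.*

**Our Contributions.**

**1. [*Upper Bounds.*]** We improve the aperiodic theorem of [1] for every linear stencil and every boundary rule. For the standard linear rules we obtain polynomially smaller span, which addresses the second open problem listed in [1].

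**2. [*Lower Bounds.*]** We show that the span of StencilFFT-S is optimal. For narrow stencils on hypercubic grids with $T\ge\ell$, the two bounds together determine the worst-case work as $bT(\log N)^{1+o(1)}$.

## 2 Related Work & Its Limitations

**FFT-Based Stencil Solvers.** Later work has mainly widened the scope of [1]. Bentley et al. [6] allow several time-varying stencils on regions of general shape. For a fixed box and $T\le N/b$, their bounds, as quoted in [13], are $O(N\log N\log T)$ work and $O(T\log N\log\log N)$ span. Gregory [13] treats a three-point stencil on an arbitrarily moving interval, again with two logarithmic factors in the work. He obtains polylogarithmic span in that one-dimensional setting when the motion is known in advance and the update is linear. Gaussian approximations [3] improve work and span for a class of stencils, but give approximate answers.

**Techniques We Borrow.** Replacing boundary conditions by sources is classical, as in the capacitance matrix method [10]. The dyadic schedule for online convolution appears in [12, 14]. The faster online convolution of Lemma 4.3 is van der Hoeven's [15], and we reprove it to control its span. Lemma 4.1 adapts composition methods from [4, 8, 9] and the reuse of transforms from [16]. Overlapping windows are a form of overlapped tiling [17].

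Our lower bound adapts the information transfer method of Pătraşcu and Demaine [19], which Clifford and Jalsenius [11] applied to online convolution. Andersson and Yehudayoff [5] use Hankel ranks to bound the space of online convolution.

**Limitations of Current Methods.**

**(1) *Edges and Corners.*** Fast online convolution needs translation invariance, which the boundary of a box lacks when $d\ge2$.

**(2) *Synchronization.*** For $d\ge2$, the exact solvers above spend at least logarithmic span per timestep, even on Dirichlet problems.

**(3) *Order of Evaluation.*** Lower bounds for online convolution prescribe the order in which inputs arrive. A stencil solver may advance different parts of the boundary at different rates.

## 3 Applicability of Our Algorithms

**Supported Stencil Types.** Both algorithms accept every linear stencil defined in Section 1. As in [1], vector-valued cells cover dependence on several earlier timesteps.

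We call a scalar stencil ***narrow*** if its nonzero coefficients have $|\alpha|\le1$, or if they have $|\alpha|\le2$ and are unchanged by reflecting any coordinate. The first case includes the usual 3-, 5-, 7-, 9-, and 27-point stencils with arbitrary weights.

**Supported Boundary Rules.** Rules may be nonlinear and may vary with position and time. A rule of larger constant reach is handled by increasing $\sigma$, which does not affect narrowness. We treat rules as total functions that may be called more than once. Section 5.3 covers rules that are nonlocal or keep state.

A family of rules is ***uniform affine*** if
$$\varphi_{t,x}(a)=\eta_t(x)+\sum_{|\alpha|\le\sigma}R_{x,\alpha}\,a(x-\alpha),$$
where $R_{x,\alpha}$ depends on $x$ only through the numbers $\min(x_i,\sigma)$ and $\min(\ell_i-1-x_i,\sigma)$, and vanishes when $x-\alpha\notin\Omega$. The given data $\eta_t(x)$ are arbitrary. Explicit Dirichlet, Neumann, and constant-coefficient Robin conditions have this form, and different faces may use different conditions.

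**Limits of the Model.** Our results are operation counts. We claim no floating-point stability and report no experiments.

## 4 Propagating Boundary Sources

**Mathematical Formulation.** Extend $a_0$ by zero to an array $u_0$ on $\mathbb Z^d$. Define $u_{t+1}=Su_t+f_t$, where the ***source*** $f_t$ vanishes outside $\Gamma$ and
$$f_t(x)=\varphi_{t,x}(u_t)-(Su_t)(x)\qquad(x\in\Gamma).\tag{1}$$
By induction $u_t=a_t$ on $\Omega$, and
$$\boxed{u_t=S^tu_0+\sum_{s<t}S^{t-1-s}f_s.}\tag{2}$$

Let $\Lambda$ consist of the cells of $\prod_i[-\sigma,\ell_i+\sigma)$ that have $x_i<2\sigma$ or $x_i\ge\ell_i-2\sigma$ for some $i$. Equation (1) reads $u_t$ only on $\Lambda$. Grouping cells by the first such $i$ and the value of $x_i$ splits $\Lambda$ into at most $6\sigma d$ rectangular ***sheets***, each contained in an axis-parallel hyperplane.

The lengths $h,h',\tau$ below are powers of two. An ***$h$-cube*** is a translate of $[0,h)^d$ by a vector in $h\mathbb Z^d$. An ***$h$-panel*** is the intersection of a sheet with an $h$-cube. For $h\le\ell$, the set $\Lambda$ meets $O(b/h^{d-1})$ of the $h$-cubes. A computation at scale $h$ is ***shallow*** if its span is $\log^{O(1)}h$.

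Our bounds use three functions, where $C$ is a sufficiently large constant:
$$\rho(h)=2^{C\sqrt{\log\log h}}\log h,\qquad \kappa(h)=\begin{cases}\log h&S\text{ narrow},\\ \log^2h/\log\log h&\text{otherwise},\end{cases}\qquad \lambda=\rho+\kappa.$$

### 4.1 Between a Face and the Volume

View arrays as Laurent polynomials in $z_1,\dots,z_d$. Then $S$ acts as multiplication by its ***symbol*** $\sum_\alpha S_\alpha z^\alpha$.

**Lemma 4.1.** *Let $p(z)$ be obtained from the symbol by fixing all variables but one to nonzero values. Given $F_0,\dots,F_{h-1}\in\mathbb C^q$, the coefficients of $\sum_jp(z)^jF_j$ can be found by a shallow computation with $O(h\kappa(h))$ work. The same holds for the transpose of this linear map.*

The proof is in Appendix A.1.

**Lemma 4.2.** *Let $P$ be an axis-parallel $(d-1)$-dimensional cube of side $h$. Each of the following maps has a shallow computation with $O(h^d\kappa(h))$ work.*

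- *Emit takes arrays $F_0,\dots,F_{h-1}$ supported on $P$ and returns $\sum_jS^jF_j$.*
- *Collect takes an array $u$ and returns the restrictions $(S^ju)|_P$ for $0\le j<h$.*

*Proof.* The output of Emit lies within distance $\sigma h$ of $P$. Evaluate each of the $d-1$ variables along $P$ at $O(h)$ roots of unity. Apply Lemma 4.1 at each of the $O(h^{d-1})$ resulting points, and interpolate by inverse FFTs.

Collect is the transpose of Emit for the stencil with coefficients $(S_{-\alpha})^{\mathsf T}$. That stencil is narrow whenever $S$ is. ∎

### 4.2 Between Faces

Sources become known only gradually, so their effect must be computed online. Divide the times $0,\dots,h-1$ into ***blocks*** of length $h'$. Write $s\prec t$ if $s$ lies in an earlier block than $t$.

**Lemma 4.3 (after [15]).** *Let scalars $c_0,\dots,c_{h-1}$ be given, and let scalars $f_s$ arrive one block at a time. Before each block arrives, we can output $\sum_{s\prec t}c_{t-1-s}f_s$ for all $t$ in that block. The total work is $O(h\rho(h))$. The setup and the processing of each block are shallow.*

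The proof is in Appendix A.2. The next lemma extends this to the whole boundary. We call the resulting procedure a ***propagator***.

**Lemma 4.4.** *Let $W$ be the intersection of $\Lambda$ with a box, and suppose that it meets $\nu$ of the $h$-cubes. Let sources $f_s$ on $W$ arrive one block at a time. Before each block arrives, we can output $\sum_{s\prec t}S^{t-1-s}f_s$ on $W$ for all $t$ in that block. The total work is $O(\nu h^d\lambda(h))$. The setup and each block take $O(\log\nu)+\log^{O(1)}h$ span.*

*Proof.* Restrict all panels to $W$. Each $h$-panel is within distance $\sigma h$ of $O(1)$ others and cannot influence the rest. We process all nearby pairs in parallel. It therefore suffices to treat one source panel $P$ and one target panel $P'$.

[*Parallel panels, including $P=P'$.*] The map is a convolution in time and in the $d-1$ directions along $P$. Its kernel is needed only on the difference set $P'-P$, which fits in a $(d-1)$-dimensional cube of side $2h$. We obtain the kernel by applying Collect to $q$ unit impulses.

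FFTs of length $2h$ in these $d-1$ directions reduce the problem to $O(h^{d-1})$ independent instances of Lemma 4.3. The work is $O(h^d\lambda(h))$.

[*Perpendicular panels.*] At each block boundary $t^*>0$, let $\tau$ be the largest power of two dividing $t^*$. We add to a buffer the effect of the sources at times $[t^*-\tau,t^*)$ on the targets at times $[t^*,t^*+\tau)$. Every pair $s\prec t$ is handled exactly once, at the midpoint of the smallest dyadic interval containing both.

For these pairs $t-1-s<2\tau$. Hence only sources within distance $2\sigma\tau$ of the hyperplane of $P'$ matter. They occupy $O((h/\tau)^{d-2})$ of the $\tau$-panels, each of which influences $O(1)$ of the $\tau$-panels in $P'$. Since
$$S^{t-1-s}=S^{t-t^*}S^{t^*-1-s},$$
each such interaction is one Emit followed by one Collect at scale $\tau$. We run these interactions in parallel. A given $\tau$ occurs at most $h/\tau$ times, so the total work is
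$$\sum_{\tau<h}O\!\left(\frac h\tau\Big(\frac h\tau\Big)^{d-2}\tau^d\kappa(h)\right)=O\Big(h^{d-1}\kappa(h)\sum_{\tau<h}\tau\Big)=O(h^d\kappa(h)).\qquad∎$$

## 5 Aperiodic Stencil Algorithm

We first show that sources can be found independently in overlapping windows. We then apply this fact recursively.

### 5.1 Localizing the Boundary Problem

Let $W\subseteq\Lambda$, let $I$ be a time interval, and let $g$ be an array on $W\times I$. The problem $\mathcal P(W,I,g)$ asks for the sources $f$ on $W\times I$ determined by
$$u_t=g_t+\sum_{s\in I,\ s<t}S^{t-1-s}f_s\quad\text{on }W.$$
Here $f_t(x)$ is given by (1) if $x\in\Gamma$ and all cells within distance $\sigma$ of $x$ lie in $W$. Otherwise $f_t(x)=0$.

By (2), the true sources solve this problem with $W=\Lambda$, $I=[0,m)$, and $g_t=S^tu_0$.

For an $h$-cube $Q$, let $Q^+$ be $Q$ enlarged by $\sigma h$ on every side.

**Lemma 5.1.** *If $|I|=h$, the solutions of $\mathcal P(W,I,g)$ and $\mathcal P(W\cap Q^+,I,g)$ agree on $(W\cap Q)\times I$.*

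*Proof.* Number the times of $I$ from 0, and let $\delta(x)$ be the distance from $x$ to the complement of $Q^+$. We show by induction on $t$ that, for $x\in W$, the values $u_t(x)$ agree if $\delta(x)>\sigma t$, and the sources $f_t(x)$ agree if $\delta(x)>\sigma(t+1)$.

A source $f_s(y)$ contributes to $u_t(x)$ only if $|x-y|\le\sigma(t-1-s)$. If $\delta(x)>\sigma t$, this implies $\delta(y)>\sigma(s+1)$, which proves the first claim.

If $\delta(x)>\sigma(t+1)$, then every cell within distance $\sigma$ of $x$ has $\delta>\sigma t$. The two problems therefore either both set $f_t(x)=0$ or both apply (1) to the same values. This proves the second claim. Finally, $\delta>\sigma h$ on $Q$. ∎

### 5.2 The Recursive Solver

Let $C_0=6\sigma d(2\sigma+1)^{d-1}$. The following procedure solves $\mathcal P(W,I,g)$ when $|I|=h=2^L$.

```
Sources(W, I, g)
1  if h = 1 then evaluate the sources from g in parallel and return
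2  h' ← 2^⌊L/(2C₀)⌋
3  parallel for each h-cube Q that meets W do
4      W' ← W ∩ Q⁺
5      start a propagator on W' for h steps, with block length h'
6      for each block I' of I, in order, do
7          g' ← g + the propagator's output for I'
8          f^Q on W' × I' ← Sources(W', I', g')
9          pass these sources to the propagator
10     output f^Q on (W ∩ Q) × I
```

StencilFFT-S divides time into ***epochs*** of $m$ steps. An epoch of length $T'\le m$ takes the current grid as its $a_0$ and proceeds as follows.

[**Step 1. Incident Field.**] Use Collect on every $m$-panel to find $g_t=(S^tu_0)|_\Lambda$ for $t<m$.

[**Step 2. Sources.**] Call Sources$(\Lambda,[0,m),g)$. If $T'<m$, use the zero rule for the surplus timesteps and discard their sources.

[**Step 3. Final Data.**] Evaluate (2) at time $T'$. For the first term, apply the periodic algorithm of [1] to a padded copy of each $m$-cube. For the second, use Emit on every $m$-panel.

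**Theorem 5.2.** *For every linear stencil and all boundary rules, StencilFFT-S computes $a_T$ exactly in*
$$O\big(bT\lambda(m)+N\log m\big)\ \text{work and}\ O\big(T+\lceil T/\ell\rceil\log N\big)\ \text{span}.$$
*Here $\lambda(m)=2^{O(\sqrt{\log\log m})}\log m$ for narrow stencils, and $\lambda(m)=O(\log^2m/\log\log m)$ for all stencils. The span is $O(T+\log N)$ if $\ell=\Omega(\log N)$, and in particular on hypercubic grids.*

The proof is in Appendix A.3.

### 5.3 Generalizations

**Nonlocal Rules.** Suppose that one boundary update reads all of $\Lambda\cap\Omega$, possibly keeps state, and costs $O(b)$ work and $O(\log b)$ span. We then omit the windows and run lines 5–9 once, with $W'=\Lambda$. Each update is called once, in order, on its true input.

Let $m=h_0>h_1>\cdots$ be the scales of the recursion. By Lemma 4.4, the work per timestep is $O(b\sum_i\lambda(h_i))=O(b\lambda(m))$. The span per timestep is $\sum_i(O(\log b)+\log^{O(1)}h_i)/h_{i+1}=O(\log b)$. Thus the work bound is unchanged, and the span is $O(T\log b+\log N)$.

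**Faster Transforms.** A recent preprint [18] computes the DFT of length $n$ in $O(n\log^\gamma n)$ operations for a constant $0<\gamma<1$. This also speeds up [1], but our savings persist.

Splitting a transform into a constant number of rounds of short serial transforms preserves this work and gives span $O(n^\epsilon)$ for any fixed $\epsilon>0$. Taking $\epsilon<1/(4C_0)$ keeps the series in Appendix A.3 convergent. Choosing $k=\Theta(\log^\gamma h)$ in Appendix A.1 gives $\kappa(h)=O(\log^{1+\gamma}h/\log\log h)$. In Appendix A.2, splitting $L$ into parts of size $\Theta(L^\gamma)$ gives nesting depth $O(\log\log L)$, and hence $\rho(h)=(\log\log h)^{O(1)}\log h$. None of our theorems depends on [18].

## 6 Low-Span Algorithm for Affine Boundary Rules

Let the rules be uniform affine. Define $(\Psi u)(x)=\sum_\alpha(R_{x,\alpha}-S_\alpha)u(x-\alpha)$ on $\Gamma$, and zero elsewhere. Equation (1) becomes $f_t=\Psi u_t+\eta_t$.

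Consider $\mathcal P(\Lambda,I,g)$, and put $e_t=\Psi g_t+\eta_t$. The field $v_t=\sum_{s\in I,\,s<t}S^{t-1-s}f_s$ satisfies $f_t=e_t+\Psi v_t$ and $v_{t+1}=(S+\Psi)v_t+e_t$. Therefore
$$f_t=\sum_{s\in I,\ s\le t}Z_{t-s}e_s,\qquad Z_0=\mathrm{Id},\quad Z_j=\Psi(S+\Psi)^{j-1}.\tag{3}$$

Let $h=2^{\lfloor(\log m)/2\rfloor}$. StencilFFT-L differs from StencilFFT-S only in Step 2. It runs a single propagator on $\Lambda$ for $m$ steps, with block length $h$. In each block it adds the propagator's output to $g$, and then evaluates (3) for all $h$ timesteps at once. We take $\eta_t=0$ beyond time $T$.

Near a meeting of $k$ faces, evaluating (3) costs a factor $h^{k-1}$ more than reading its input. Only a fraction $O((h/\ell)^{k-1})$ of the boundary is of this kind, so the condition $h^2\le\ell$ makes the evaluation affordable.

**Theorem 6.1.** *For every linear stencil with uniform affine boundary rules, StencilFFT-L computes $a_T$ exactly in $O(bT\lambda(m)+N\log m)$ work and $(T/\sqrt m)\log^{O(1)}N$ span, including all precomputation. In particular, the span is $\sqrt T\log^{O(1)}N$ when $T\le\ell$.*

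The proof is in Appendix A.4.

## 7 Lower Bounds

A ***black-box algorithm*** is a deterministic algorithm that handles data through $+,-,\times,\div$, arbitrary complex constants, zero tests, and calls to the rules. It may be tailored to the stencil, the grid, and $T$. It must return $a_T$ exactly for all polynomial rules. StencilFFT-S is such an algorithm.

**Theorem 7.1.** *Let $S$ be either*

1. *a real scalar stencil with symbol $\beta+\alpha(z_1+z_1^{-1})$, where $\alpha\ne0$, or*
2. *a scalar stencil of radius $\sigma$ whose $(2\sigma+1)^d$ coefficients are algebraically independent over $\mathbb Q$.*

*On a hypercubic grid with $m$ sufficiently large, every black-box algorithm needs, in the worst case,*
$$\Omega\!\left(bT\,\frac{\log^2m}{\log(bm)}\right)\ \text{work and}\ \Omega(T+\log N)\ \text{span}.$$
*The work bound is $\Omega(bT\log m)$ if $d=1$, or if $T\ge N^\epsilon$ for a fixed $\epsilon>0$.*

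The proof is in Appendix A.5. The first family contains the one-dimensional heat stencil. The second contains almost every scalar stencil of each radius.

**The Remaining Gap.** One would like the work to be exactly $\Theta(bT\log m)$ in the worst case when $T\ge\ell$. We have not proved this. For narrow stencils, our bounds differ by a factor $2^{O(\sqrt{\log\log m})}$.

For wider stencils, our only further loss is in Lemma 4.1, and polynomial composition cannot be bypassed. Take $d=1$, $a_0=0$, and $N=\sigma T$, and let the symbol be a polynomial $p$ of degree $\sigma$. Let the rules apply $S$ with missing neighbors read as zero, and add $F_{T-1-t}$ at cell 0. By Horner's rule, $a_T$ is the coefficient vector of $\sum_jF_jp^j$. Work $N\log^{1+o(1)}N$ for all stencils would therefore give the same bound for composition with any fixed polynomial.

## 8 Conclusion

We have determined the optimal span of aperiodic linear stencil computations with black-box boundary rules on hypercubic grids. For narrow stencils and $T\ge\ell$, we have also determined the work up to a factor $\log^{o(1)}N$. The standard linear boundary conditions admit polynomially smaller span at the same work.

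Three questions remain: (1) whether the factor $2^{O(\sqrt{\log\log m})}$ can be removed, (2) whether the bound for narrow stencils holds for all stencils, and (3) whether uniform affine rules admit polylogarithmic span per epoch at nearly linear work.

## A Appendix

### A.1 Proof of Lemma 4.1

[*Narrow stencils.*] We must compute $F(p(z))$, where $F(w)=\sum_jF_jw^j$. Scaling the variable, reversing the coefficients, and substituting $w^2$ for $w$ each take linear work. A shift of the variable takes one convolution [4], because
$$i!\,[w^i]F(w+c)=\sum_{j\ge i}(j!F_j)\frac{c^{j-i}}{(j-i)!}.$$
All these operations are shallow. By completing the square, a constant number of them composes a polynomial with any polynomial of degree at most two.

Suppose $p=\alpha z+\beta+\gamma/z$. A shift removes $\beta$. If $\alpha\gamma=0$, only a scaling and possibly a reversal remain. Otherwise, split the shifted polynomial as $G_0(w^2)+wG_1(w^2)$ and note that
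$$(\alpha z+\gamma/z)^2=\alpha\gamma\,(1+y)^2/y,\qquad y=\alpha z^2/\gamma.$$
It thus suffices to compute $G((1+y)^2/y)$ for a polynomial $G$ of degree at most $h$. Form in turn
$$A(v)=v^hG(1/v),\qquad B(u)=A(u-u^2),\qquad D(u)=u^{2h}B(1/u).$$
Then $D(1+y)=y^hG((1+y)^2/y)$. The total work is $O(h\log h)$.

In the symmetric case of radius two, $p(z)=\tilde p(z+1/z)$ with $\deg\tilde p\le2$. We compose first with $\tilde p$ and then with $z+1/z$.

[*All stencils.*] Define $H_i^\tau=\sum_{j<\tau}p^jF_{i\tau+j}$ for $i<h/\tau$. We are given these for $\tau=1$ and want $H_0^h$. For a power of two $k$,
$$H_i^{k\tau}=\sum_{j<k}p^{j\tau}H^\tau_{ik+j}.$$
Compute the $k$ powers $p^{j\tau}$ by FFT and pointwise repeated squaring, in $O(k^2\tau\log h)$ work. Cut them into pieces
$$p^{j\tau}=\sum_{|r|\le\sigma k}z^{r\tau}p_{j,r},$$
where each $p_{j,r}$ is a matrix polynomial of degree less than $\tau$.

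Transform every piece and every $H_i^\tau$ once, at a common length $O(\tau)$. For each $i$ and $r$, form $\sum_jp_{j,r}H^\tau_{ik+j}$ pointwise and transform back. Adding the shifted results gives the $H_i^{k\tau}$. This stage costs
$$O(h\log h+hk+k^2\tau\log h).$$

Use $k=\Theta(\log h)$ as long as $k^2\tau\le h$, and finish with $O(\log\log h)$ stages with $k=2$. There are $O(\log h/\log\log h)$ stages, each shallow and of work $O(h\log h)$.

[*Transposes.*] Once the quantities depending only on $p$ are known, both algorithms are products of batched DFTs and explicitly indexed sparse matrices. Applying the transposed factors in reverse order is shallow and has the same asymptotic work. ∎

### A.2 Proof of Lemma 4.3

Call the problem $\mathcal C(h,h')$. Extend $c$ by zero, and put
$$G_j(z)=\sum_{r<2h'}c_{jh'+r}z^r,\qquad F_i(z)=\sum_{r<h'}f_{ih'+r}z^r.$$
The output at time $jh'+r$, for $0\le r<h'$, is the coefficient of $z^{h'-1+r}$ in $\sum_{i<j}G_{j-1-i}F_i$. This sum has degree at most $3h'-2$, so reduction modulo $z^{2h'}-1$ leaves those coefficients unchanged. Hence $\mathcal C(h,h')$ reduces to $O(h/h')$ FFTs of length $2h'$ and to $2h'$ parallel instances of $\mathcal C(h/h',1)$.

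It remains to solve $\mathcal C(h,1)$. We solve it as one instance of $\mathcal C(h,h')$ together with an instance of $\mathcal C(h',1)$ inside each block, for a value of $h'$ that we may choose.

[Work.] Let $2^Lw(L)$ be the work for $\mathcal C(2^L,1)$, including setup. Then $w(1)=O(1)$ and
$$w(L_1+L_2)\le w(L_1)+2w(L_2)+O(L_1).$$
Iterating over a partition $L=L_1+\dots+L_r$ with $r\le k$ gives
$$w(L)\le2\sum_iw(L_i)+O(kL).$$
Every $L\le k^j$ has such a partition with parts at most $k^{j-1}$. So $A_j=\max_{1\le L\le k^j}w(L)/L$ satisfies $A_j\le2A_{j-1}+O(k)$, and $A_j=O(k2^j)$. Taking $j=\lceil\sqrt{\log L}\rceil$ and $k=2^j$ gives $w(L)=L\,2^{O(\sqrt{\log L})}$.

[Span.] Let $\pi(L)$ bound the span of the setup and of any one step. Then
$$\pi(L_1+L_2)\le\pi(L_1)+\pi(L_2)+O((L_1+L_2)^2),$$
so $\pi(L)=O(L^3)$. ∎

### A.3 Proof of Theorem 5.2

[Correctness.] We use induction on $h$. In line 7, the array $g'$ includes the effect of all earlier blocks. Lines 6–9 therefore solve $\mathcal P(W',I,g)$. By Lemma 5.1, line 10 outputs the solution of $\mathcal P(W,I,g)$. Equation (2) then shows that each epoch ends with the correct grid.

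[Work.] Let $w(L)h^d$ be the largest work of one iteration of line 3 at scale $h=2^L$. The cost of one cell in line 1 is $w(0)=O(1)$. Put $\theta=\lambda(m)/\log m$, so that $\lambda(h)=O(\theta L)$ for $2\le h\le m$.

The window $W'$ lies in at most $6\sigma d$ hyperplanes inside a cube of side $(2\sigma+1)h$. It therefore meets $O(1)$ of the $h$-cubes and at most $C_0(h/h')^{d-1}$ of the $h'$-cubes. There are $h/h'$ blocks, so Lemma 4.4 gives
$$w(L)\le C_0\,w(L')+O(\theta L),\qquad L'=\lfloor L/(2C_0)\rfloor.$$
Since $C_0L'\le L/2$, induction gives $w(L)=O(\theta L)$ for $L\ge1$. The top call has $O(b/m^{d-1})$ iterations, so Step 2 costs $O(bm\lambda(m))$.

Steps 1 and 3 cost $O(bm\kappa(m)+N\log m)$. Indeed, each cell receives $O(1)$ contributions, and each of the $O(N/m^d)$ periodic solves costs $O(m^d\log m)$.

If $T\le\ell$, there are at most two epochs. Otherwise there are $O(T/m)$ epochs, and $N=O(bm)$. Both cases give the stated work.

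[Span.] Let $\pi(L)h$ be the largest span of one iteration of line 3, with $\pi(0)=O(1)$. In each block, the propagator and the forks of the recursive call take $L^{O(1)}$ span. Hence
$$\pi(L)\le\pi(L')+L^{O(1)}2^{-L'}.$$
We have $L<2C_0(L'+1)$, and the values of $L'$ along the recursion are distinct. Therefore
$$\pi(L)=O\Big(\sum_{j\ge0}(j+1)^{O(1)}2^{-j}\Big)=O(1).$$
The top-level fork and Steps 1 and 3 add $O(\log N)+\log^{O(1)}m$. An epoch thus has span $O(m+\log N)$. There are $\lceil T/m\rceil=O(\lceil T/\ell\rceil)$ epochs, and $m\lceil T/m\rceil\le2T$. ∎

### A.4 Proof of Theorem 6.1

Correctness follows from (3). We evaluate (3) in parallel on all $h$-cubes $Q$ that meet $\Gamma$.

The entry $Z_j(x,y)$ is a sum over paths of $j$ steps from $y$ to $x$, each step of length at most $\sigma$. For $x\in Q$ and $j<h$, these paths stay in $Q^+$.

Call axis $i$ ***free*** for $Q$ if $\sigma\le x_i<\ell_i-\sigma$ throughout $Q^+$. Let $k\ge1$ be the number of other axes. Then $\Gamma\cap Q^+$ is the product of a set $Y$ of $O(h^{k-1})$ points with a cube in the free coordinates. By uniformity, $Z_j(x,y)$ depends on the free coordinates only through $x-y$.

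On $Q$, equation (3) is therefore a convolution in time and $d-k$ spatial variables, whose coefficients are matrices of order $O(h^{k-1})$. Given the transformed kernel, FFTs and one matrix-vector product per frequency evaluate it. This computation is shallow, and its work is
$$O\big(h^d\log h+h^{d-k+1}h^{2(k-1)}\big)=O\big(h^d\log h+h^{d+k-1}\big).$$

[Precomputation.] Each axis fails to be free at only $O(1)$ positions of $Q$. The kernel depends only on which axes are not free and on the position of $Q$ along them, so there are $O(1)$ kernels.

For each kernel, place a unit impulse in each component at each point of $Y$, with free coordinates fixed inside $Q$. Apply $S+\Psi$ to each impulse $h$ times by the looping algorithm, and read off $Z_j$. This costs $O(h^{k-1}h^{d+1})=O(h^{2d})=O(N)$ work and $O(h\log h)$ span. Transforming the kernels fits in the same bounds.

[Work.] There are $O(N\ell^{-k}h^{k-d})$ cubes with a given $k$. Since $h^2\le\ell$, evaluating (3) for one block costs
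$$\sum_{k=1}^dO\!\left(\frac{Nh}{\ell}\Big[\Big(\frac h\ell\Big)^{k-1}\log h+\Big(\frac{h^2}\ell\Big)^{k-1}\Big]\right)=O(bh\log h).$$
The propagator costs $O(bm\lambda(m))$ per epoch by Lemma 4.4. Steps 1 and 3 are unchanged.

[Span.] There are $O(T/h)$ blocks. Each block, and each execution of Step 1 or 3, has span $\log^{O(1)}N$. The precomputation is within the bound because $h\le T/h$. ∎

### A.5 Proof of Theorem 7.1

[*The instances.*] Relabel the cells so that $\Omega\setminus\Gamma=\{1,\dots,n\}^d$, where $n=\ell-2\sigma$. This set consists of $B=n^{d-1}=\Theta(b)$ lines along the first axis, indexed by $x'$. Let $K=\lceil T/2\rceil$ and $a_0=0$. For each pair $e=(k,x')$ with $0\le k<K$, use the rule
$$y_e:=a_{2k+1}(0,x')=\varphi_e(v_e),\qquad v_e:=a_{2k}(1,x'),$$
where $\varphi_e$ is a univariate polynomial. All other rules return zero.

By linearity, $v=My$ for a matrix $M$ whose entries are integer polynomials in the stencil coefficients. The value $v_{(k,x')}$ involves only those $y_{(j,x'')}$ with $j<k$. The coefficient of $y_{(k,x')}$ in $v_{(k+1,x')}$ is $\alpha:=S_{(1,0,\dots,0)}\ne0$.

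[*Every $\varphi_e$ is called at $v_e$.*] We prove this for all runs by downward induction on $k$. Suppose some run never calls $\varphi_e$ at $v_e$, where $e=(k,x')$. By interpolation, we can change $\varphi_e(v_e)$ by any amount without affecting the run.

If $k=K-1$, this changes $a_T(0,x')$ or $a_T(1,x')$, which contradicts correctness. Otherwise it lets us move $v_{(k+1,x')}$ to a point at which $\varphi_{(k+1,x')}$ is never called. This contradicts the induction hypothesis.

[*A symbolic run.*] Run the algorithm serially on rational functions. Answer a call to $\varphi_e$ with a fresh indeterminate, unless it repeats an earlier argument of $\varphi_e$, in which case repeat the answer. Decide zero tests as identities.

Every finite prefix of this run is realized by actual polynomial rules. To see this, choose complex values for the indeterminates that avoid finitely many zeros and poles, and interpolate. The symbolic run is therefore no longer than the worst-case work.

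By induction on $k$, the run contains a call to $\varphi_e$ with argument $v_e=\sum_{e'}M_{e,e'}y_{e'}$, and we name its answer $y_e$. Indeed, otherwise some realization would keep $v_e$ distinct from all arguments of $\varphi_e$, contrary to the previous step.

Call the first such call ***principal***. Order the pairs $e$ by their principal calls. On each line $k$ increases in this order, because $v_{(k+1,x')}$ involves $y_{(k,x')}$. Different lines may be interleaved arbitrarily.

[Span.] Every call returning $y_{(k+1,x')}$ depends on a call returning $y_{(k,x')}$. This gives a chain of length $K$. Writing $N$ outputs requires $\Omega(\log N)$ span in the binary-forking model.

[*Information transfer.*] Cut the run just after each principal call, and assign each piece to the pair whose call ends it. Regard a repeated call as reading its argument and its earlier answer. Then every operation reads at most two values.

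Let $J$ and $J'$ be adjacent intervals in the order of the pairs, with $J$ first. Let $V$ be the set of values created during $J$ and read during $J'$. We claim that
$$|V|\ge\operatorname{rank}M[J',J].\tag{4}$$
Take gradients with respect to $(y_e)_{e\in J}$. Constants, values created before $J$, and indeterminates created during $J'$ all have gradient zero. By the chain rule, the gradient of every value read during $J'$ lies in the span of the gradients of $V$, over the field of rational functions. These gradients include the rows of $M[J',J]$, which proves (4).

[*Ranks.*] Let $\mu=\min(K,\lfloor n/2\rfloor)=\Theta(m)$. Suppose line $x'$ has $p_{x'}$ pairs in $J$ and $p'_{x'}$ pairs in $J'$. We claim that
$$\operatorname{rank}M[J',J]\ge\sum_{x'}\min(p_{x'},p'_{x'},\mu).\tag{5}$$

For a stencil of the first kind, $M$ is block diagonal over the lines. Let $A$ be the real symmetric tridiagonal $n\times n$ matrix of the stencil on one line, and let $\mathbf e$ be the first unit vector. Within a line,
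$$M_{k,j}=\alpha\,\mathbf e^{\mathsf T}A^{2(k-1-j)}\mathbf e\qquad(j<k).$$
Take $r\le\min(p_{x'},p'_{x'},\mu)$. The line's first $r$ rows in $J'$ and its last $r$ columns in $J$, with the columns reversed, form the matrix
$$\big(\alpha\,\langle A^{2i}\mathbf e,A^{2j}\mathbf e\rangle\big)_{0\le i,j<r}.$$
The last nonzero coordinate of $A^{2i}\mathbf e$ is number $2i+1\le n$. These vectors are thus independent, and their Gram matrix is nonsingular. This proves (5) for the first kind.

For the second kind, consider a minor of $M$ that is nonzero for the symbol $z_1+z_1^{-1}$. It is a nonzero integer polynomial in the coefficients, so it remains nonzero when they are algebraically independent. Hence (5) holds again.

[Work.] Divide the ordered pairs into $\lfloor K/\mu\rfloor$ groups of $B\mu$ consecutive pairs, and ignore the remainder. Over each group build a balanced binary tree, of height $D=\lceil\log(B\mu)\rceil$.

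Within a group, cut the pairs of each line into as few ***strings*** as possible, each of at most $\mu$ consecutive pairs. There are at most $2B$ strings. By convexity,
$$\sum_R|R|\log|R|\ge B\mu\log(\mu/2),\tag{6}$$
where $R$ ranges over the strings.

For an internal node and a string, let $p$ and $p'$ count the pairs of the string under the node's two children. Sums below range over all internal nodes and strings of the group. Put $X=\sum\min(p,p')$, and note that $\sum(p+p')\le B\mu D$.

The binary entropy function satisfies $H(\vartheta)\le2\sqrt{\vartheta(1-\vartheta)}$. Telescoping down the tree, with $0\log0=0$, and applying the Cauchy–Schwarz inequality give
$$\begin{aligned}\sum_R|R|\log|R|&=\sum\big[(p+p')\log(p+p')-p\log p-p'\log p'\big]\\&\le2\sum\sqrt{pp'}\ \le\ 2\sum\sqrt{\min(p,p')(p+p')}\ \le\ 2\sqrt{X\,B\mu D}.\end{aligned}$$
Together with (6), this yields $X\ge B\mu\log^2(\mu/2)/(4D)$.

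At any node, at most one string of each line meets both children. By (4) and (5), the node's contribution to $X$ is at most the number of values created under its left child and read under its right child. Each read is counted at no more than one node, namely the one that separates it from the creation of its value. The work is therefore at least
$$\frac12\left\lfloor\frac K\mu\right\rfloor\frac{B\mu\log^2(\mu/2)}{4D}=\Omega\!\left(bT\,\frac{\log^2m}{\log(bm)}\right).\qquad∎$$
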